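\documentclass[11pt,oneside]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=30mm]{geometry}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}{Remark}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Om}{\Omega}
\newcommand{\De}{\Delta}
\newcommand{\nb}{\nabla}
\newcommand{\pd}{\partial}
\newcommand{\ga}{\gamma}
\newcommand{\bg}{\bar\gamma}
\newcommand{\la}{\lambda}
\newcommand{\wto}{\rightharpoonup}
\renewcommand{\div}{\mathop{\mathrm{div}}\nolimits}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bb}{\mathbf{b}}
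\newcommand{\be}{\mathbf{e}}
\newcommand{\ff}{\mathbf{f}}
\newcommand{\bfg}{\mathbf{g}}
\newcommand{\bh}{\mathbf{h}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\bF}{\mathbf{F}}
\newcommand{\bU}{\mathbf{U}}
\newcommand{\bV}{\mathbf{V}}
\newcommand{\bW}{\mathbf{W}}
\newcommand{\bY}{\mathbf{Y}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\bvp}{\boldsymbol{\varphi}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fd}{\mathfrak{d}}
\newcommand{\fe}{\mathfrak{e}}

\title{Failure of the De Giorgi--Nash theory for the Stokes system\\ with critical divergence-free drifts}
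\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the Stokes system in $\R^n$, $n\ge3$, with a divergence-free drift $\bb$ of critical size. For every $\ga\in(0,n-2)$ other than $(n-2)/2$, we construct a drift that is homogeneous of degree $-1$ and a nonzero solution that is homogeneous of degree $-\ga$. The excluded exponent cannot occur. In particular, weak solutions may be unbounded when $\bb\in L^{n,\infty}$. This disproves a conjecture of Chernobai and Tsai, and shows that $q=2$ is the only exponent for which the $W^{1,q}$-theory holds for all such drifts. We also settle the uniqueness problem of Kim and Tsai for the linearized Navier--Stokes system in exterior domains: uniqueness in the scale-invariant class holds if and only if $n=4$. For the nonstationary system, we construct self-similar drifts in $L^\infty_tL^n_x$, with smooth compactly supported profiles, for which the solution blows up for all initial data outside a hyperplane of $L^2_\sigma$. The rate can be arbitrarily close to the fastest one allowed by the energy inequality.
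\end{abstract}

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}\label{Sec1}

Let $n\ge3$ and let $\Om\subset\R^n$ be a domain. This paper concerns the Stokes system with drift
\begin{equation}\label{bvp}
\left\{\begin{aligned}
-\De\bu+(\bb\cdot\nb)\bu+\nb p=\ff,\quad \div\bu&=0 &&\text{in }\Om,\\
\bu&=0&&\text{on }\pd\Om,
\end{aligned}\right.
\end{equation}
and its nonstationary counterpart
\begin{equation}\label{ivp}
\pd_t\bu-\De\bu+(\bb\cdot\nb)\bu+\nb p=0,\quad\div\bu=0\qquad\text{in }\R^n\times(-1,0).
\end{equation}
The given drift $\bb$ is always divergence-free. We are interested in \emph{critical} drifts, whose norms are unchanged by the Navier--Stokes scaling. The model classes are the weak space $L^{n,\infty}$ for \eqref{bvp} and $L^\infty_tL^n_x$ for \eqref{ivp}. No smallness is assumed.

Without the pressure and the constraint $\div\bu=0$, the equations are scalar and large critical drifts are well understood. Weak solutions are H\"older continuous, by the methods of De Giorgi, Nash, and Moser; see Nazarov and Uraltseva \cite{NU}, Friedlander and Vicol \cite{FV}, and Seregin, Silvestre, \v Sver\'ak, and Zlato\v s \cite{SSSZ}. For $\bb\in L^{n,\infty}$, Kim and Tsai \cite{KiTs} proved unique solvability in $W^{1,q}$ for $n/(n-1)<q<n$, and uniqueness in $L^{n,\infty}$ on exterior domains. Kim, Phan, and Tsai \cite{KPT} extended the theory on bounded domains to a larger class of drifts.

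These works were motivated by incompressible fluids, where the pressure is present. A basic open problem there is the conjecture of \v Sver\'ak \cite{Sv} that a stationary Navier--Stokes flow in $\R^3\setminus\{0\}$ with $|\bu(x)|\le C/|x|$ is a Landau solution. See \cite{KiKo} for removable singularities under a smallness condition, \cite{BGLWX} for higher dimensions, and \cite{SZ} for recent work on rotated self-similar flows. One would like to approach such problems through a linear theory for \eqref{bvp} and \eqref{ivp}. This leads to three questions.

\begin{itemize}
\item[(Q1)] \emph{Are solutions of \eqref{bvp} locally bounded?} Chernobai and Tsai \cite[Conjecture 1.2]{CT} conjectured that they are, when $n=3$, $\bb\in L^{3,\infty}$, $\ff=0$, and $\nb\bu\in L^{3/2,\infty}$. They proved unique solvability in $W^{1,q}$ for each $q\in(1,\infty)$ when $\bb$ is small in $L^{n,\infty}$. For large $\bb$ they proved it for $q$ in a neighborhood of $2$ that depends on the norm of $\bb$.

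\item[(Q2)] \emph{Are solutions of \eqref{bvp} in an exterior domain unique in the class}
\[
X^{n,\infty}(\Om)=\{\bu:\ \bu\in L^{n,\infty}(\Om),\ \nb\bu\in L^{n/2,\infty}(\Om)\}
\]
\emph{when $\bb\in X^{n,\infty}(\Om)$?} This is the class in which Kozono and Yamazaki \cite{KoYa} solved the exterior Navier--Stokes problem. The question was raised by Kim and Tsai \cite[Section 1]{KiTs}.

\item[(Q3)] \emph{Do solutions of \eqref{ivp} stay regular for large drifts in $L^\infty_tL^n_x$?} Fundamental solutions under stronger conditions on $\bb$ were studied by Zhang \cite{Zh} and Ibdah \cite{Ib}. Silvestre and Vicol \cite{SV} proved that H\"older continuity propagates for critical drifts in $L^s_tM^\beta_x$, where $M^\beta$ is a Morrey--Campanato space, $-1<\beta\le1$, and $s=2/(1+\beta)$. At the endpoint $s=\infty$, which includes $L^\infty_tL^n_x$, they need a smallness condition.
\end{itemize}

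Homogeneous solutions are the natural test for (Q1) and (Q2).

\begin{example}\label{ex}
Let $\bb$, $\bu$, $p$ be smooth in $\R^n\setminus\{0\}$ and homogeneous of degrees $-1$, $-\ga$, $-\ga-1$, and suppose that they solve the equations in \eqref{bvp} there with $\ff=0$. For $\bb=0$, constant fields give $\ga=0$, the fundamental solution gives $\ga=n-2$, and no exponent lies between these. For general $\bb$ we have the energy identity
\[
|\nb\bu|^2=\div\Big(\tfrac12\nb|\bu|^2-\tfrac12|\bu|^2\bb-p\bu\Big).
\]
If $\ga=(n-2)/2$, the field in parentheses is homogeneous of degree $1-n$ and has the same flux through every sphere centered at $0$. Hence $\nb\bu=0$, and so $\bu=0$.
\end{example}

We show that this is the only obstruction: every other exponent in $(0,n-2)$ occurs. As a result, (Q1) has a negative answer, and (Q2) has a positive answer exactly when $n=4$. A related construction answers (Q3) in the negative. Singular solutions of general linear systems with measurable coefficients have been known since De Giorgi \cite{DG} and Maz'ya \cite{Ma}; see Mooney \cite{Mo} for the parabolic case. In our examples the principal part is the Laplacian, and the components are coupled only through the pressure.

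Our results do not decide \v Sver\'ak's conjecture or any other question in which $\bb=\bu$. They show that the size of the drift and the condition $\div\bb=0$ are not enough to give regularity, even for axisymmetric flows without swirl.

Section \ref{Sec2} contains the statements of our theorems and an outline of the method. Section \ref{Sec3} collects facts on weak solutions and homogeneous fields. The singular solutions are constructed in Section \ref{Sec4} and applied to boundary value problems in Section \ref{Sec5}. In Section \ref{Sec6} we study limits of oscillating drifts, which we use in Section \ref{Sec7} to prove blow-up for \eqref{ivp}.

\section{Main results}\label{Sec2}

We write $q'=q/(q-1)$ and, for $q<n$, $q^*=nq/(n-q)$. The $L^q$-norm is $\|\cdot\|_q$, and $B_r$ is the ball of radius $r$ centered at $0$. A subscript $\sigma$ indicates divergence-free fields, and $\PP$ is the Leray projection on $\R^n$. Our conventions are $(\nb\bu)_{ij}=\pd_ju_i$, $(\bu\otimes\bb)_{ij}=u_ib_j$, and $(\div F)_i=\sum_j\pd_jF_{ij}$. Domains are bounded or exterior and have smooth boundaries; $\R^n$ counts as an exterior domain.

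A vector field is \emph{axisymmetric} if it commutes with all orthogonal maps fixing $\be_n$. For $n=3$ this means axisymmetric without swirl. The angle between $x$ and $\be_n$ is denoted by $\theta$.

\begin{definition}
Let $\bb\in L^{n,\infty}_\sigma(\Om)$ and $\ff\in C_c^\infty(\Om;\R^n)$. A \emph{solution} of \eqref{bvp} is a divergence-free field $\bu$, belonging to $W^{1,q}_{\rm loc}(\overline\Om)$ for some $q>1$ and having zero trace, such that
\[
\int_\Om(\nb\bu-\bu\otimes\bb):\nb\bvp\,dx=\int_\Om\ff\cdot\bvp\,dx\quad\text{for all }\bvp\in C^\infty_{c,\sigma}(\Om).
\]
It is a \emph{weak solution} if it lies in $\cV(\Om)$, the completion of $C^\infty_{c,\sigma}(\Om)$ in the norm $\|\nb\cdot\|_2$. For bounded $\Om$, it is a \emph{$q$-weak solution} if it lies in $W^{1,q}_0(\Om)$.
\end{definition}

Our first theorem determines the exponents of homogeneous solutions.

\begin{theorem}\label{th1}
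Let $n\ge3$, $0<\ga<n-2$, and $\ga\ne(n-2)/2$. Then there exist $\bb$, $\bu$, $p$, smooth in $\R^n\setminus\{0\}$ and homogeneous of degrees $-1$, $-\ga$, $-\ga-1$, such that $\bu\not\equiv0$ and
\begin{equation}\label{hom}
-\De\bu+\div(\bu\otimes\bb)+\nb p=0,\qquad\div\bu=\div\bb=0
\end{equation}
in the sense of distributions on $\R^n$. The fields $\bb$ and $\bu$ are axisymmetric. Given any nonempty open interval $J$ with $\overline J\subset(0,\pi)$, one can take $\bb=0$ for $\theta\notin J$.
\end{theorem}

\begin{remark}
By Example \ref{ex}, the theorem is false for $\ga=(n-2)/2$. For $\ga<(n-2)/2$ we have $|\bb|\le C/|x|$, $\bu\in W^{1,2}_{\rm loc}(\R^n)$, and $p\in L^2_{\rm loc}(\R^n)$, but $\bu\notin L^{n/\ga}(B_1)$. So \cite[Conjecture 1.2]{CT} fails even for solutions of finite energy. Since $n/\ga$ can be arbitrarily close to $2^*$, no exponent better than the Sobolev one is valid for all drifts.
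\end{remark}

The next theorem shows that the interval of exponents in \cite[Theorem 1.5]{CT} must shrink to $\{2\}$ as the norm of the drift grows.

\begin{theorem}\label{th2}
Let $\Om$ be a bounded domain in $\R^n$, $n\ge3$, with $0\in\Om$, and let $q\in(1,\infty)\setminus\{2\}$. Then there is a divergence-free $\bb$, smooth away from $0$ and satisfying $|\bb(x)|\le C/|x|$, with the following property.
\begin{itemize}
\item[\textup{(i)}] If $q>2$, then for some $\ff\in C_c^\infty(\Om;\R^n)$ the problem \eqref{bvp} has no $q$-weak solution.
\item[\textup{(ii)}] If $q<2$, then \eqref{bvp} with $\ff=0$ has a nonzero $q$-weak solution.
\end{itemize}
\end{theorem}

On unbounded domains, the Liouville property and the decay rate of the Stokes fundamental solution both fail for smooth drifts.

\begin{theorem}\label{th3}
Let $\Om$ be an exterior domain in $\R^n$, $n\ge3$, and let $\ga$ be as in Theorem \ref{th1}. Then there is a smooth divergence-free $\bb$, with $|\nb^m\bb(x)|\le C_m(1+|x|)^{-1-m}$ for all $m\ge0$, such that the following holds.
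\begin{itemize}
\item[\textup{(i)}] If $\ga<(n-2)/2$, then \eqref{bvp} with $\ff=0$ has a nonzero smooth solution $\bv$ with $|\nb^m\bv(x)|\le C(1+|x|)^{-\ga-m}$ for $m=0,1$.
\item[\textup{(ii)}] If $\ga>(n-2)/2$, then for some $\ff\in C_c^\infty(\Om;\R^n)$ the weak solution of \eqref{bvp} agrees for large $|x|$ with a nonzero homogeneous field of degree $-\ga$.
\end{itemize}
\end{theorem}

We can now answer (Q2) in every dimension.

\begin{theorem}\label{th4}
Let $\Om$ be an exterior domain in $\R^n$, $n\ge3$.
\begin{itemize}
\item[\textup{(i)}] If $n=4$ and $\bb\in L^{4,\infty}_\sigma(\Om)$, then zero is the only solution in $X^{4,\infty}(\Om)$ of \eqref{bvp} with $\ff=0$.
\item[\textup{(ii)}] If $n\ne4$, there is a divergence-free $\bb\in X^{n,\infty}(\Om)$ for which \eqref{bvp} with $\ff=0$ has a nonzero solution in $X^{n,\infty}(\Om)$.
\end{itemize}
\end{theorem}

Our last theorem concerns \eqref{ivp} with a drift of the form
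\begin{equation}\label{ssdrift}
\bb(x,t)=\frac1{\sqrt{-t}}\,\bB\Big(\frac x{\sqrt{-t}}\Big),\qquad\bB\in C^\infty_{c,\sigma}(\R^n).
\end{equation}
Such a drift has constant $L^n$-norm and obeys the Type I bound $|\bb|\le C/(|x|+\sqrt{-t})$. It is bounded with all its derivatives on $\R^n\times[-1,t_0]$ for each $t_0<0$. Hence each $\bu_0\in L^2_\sigma(\R^n)$ gives a unique finite energy solution of \eqref{ivp} with $\bu(\cdot,-1)=\bu_0$.

\begin{theorem}\label{th5}
Let $n\ge3$ and $n/2-1<\ga<n/2$. Then there is a drift of the form \eqref{ssdrift} with the following properties.
\begin{itemize}
\item[\textup{(i)}] The system \eqref{ivp} has a solution $\bu(x,t)=(-t)^{-\ga/2}\bU(x/\sqrt{-t})$, where $\bU\not\equiv0$ is smooth and $|\bU(y)|\le C(1+|y|)^{-\ga}$.
\item[\textup{(ii)}] There is a closed hyperplane in $L^2_\sigma(\R^n)$ such that, for each $\bu_0$ outside it and each $q\in[2,\infty]$, the finite energy solution satisfies
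\begin{equation}\label{rate}
\|\bu(\cdot,t)\|_q\ge c\,(-t)^{-\frac12(\ga-\frac nq)}\qquad(-1<t<0)
\end{equation}
for some $c>0$. In particular, this holds for some $\bu_0\in C^\infty_{c,\sigma}(\R^n)$.
\end{itemize}
\end{theorem}

\begin{remark}
For any $q>2$ we may take $\ga>n/q$, and then the $L^q$-norm blows up. The bound \eqref{rate} is impossible for $\ga>n/2$, since the $L^2$-norm does not increase. The theorem also shows that the endpoint result of \cite{SV} is false without a smallness condition.
\end{remark}

\begin{remark}
For $n=3$ we may take $\ga=1$. Then $\bU$ solves Leray's equation for backward self-similar profiles, with $(\bB\cdot\nb)\bU$ in place of $(\bU\cdot\nb)\bU$. Thus the nonexistence theorems of \cite{NRS,Ts} and the $L^\infty_tL^3_x$ criterion of \cite{ESS} have no counterparts for the linear system.
\end{remark}

We close this section with an outline of the method. A rapidly oscillating shear flow acts as an additional viscosity. This effect goes back to Taylor \cite{Tay}; see \cite{FP} for periodic flows and \cite{BG} for related problems for the Stokes system. We compute it by Tartar's method of oscillating test functions \cite{Tar}. The pressure absorbs one component of the additional stress. Therefore a very strong shear does not force the solution to be constant along streamlines, as it does in the scalar case. It imposes a weaker constraint, which admits nontrivial flows.

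For Theorem \ref{th1}, a radial shear forces the radial velocity to vanish in the conical shell $\theta\in J$. An axisymmetric homogeneous flow in this shell is then determined by one number, its flux across the shell. A second, slowly varying drift acts on these flows as a rank-one perturbation, with a coefficient proportional to $2\ga-(n-2)$. Its size and sign are at our disposal, and the intermediate value theorem produces an exact solution.

For Theorem \ref{th5}, we superpose shears on widely separated scales. In the limit they force the profile, inside a ball, to be a constant plus a multiple of one compactly supported field $\bu_*$. Testing the profile equation with $\bu_*$ then gives a single scalar equation, which can be solved because $\ga<n/2$. The intermediate value theorem again returns us to a smooth drift.

\section{Preliminaries}\label{Sec3}

\subsection{Weak solutions and truncation}

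Let $1<q<n$. If $\bu\in L^{q^*}(\Om)$ has zero trace and $\nb\bu\in L^q(\Om)$, the H\"older and Sobolev inequalities in Lorentz spaces give
\begin{equation}\label{bilinear}
\|\bu\otimes\bb\|_q\le C\|\bb\|_{L^{n,\infty}}\|\nb\bu\|_q;
\end{equation}
see \cite[Section 3]{KiTs}. Since $\div\bb=0$, the form $\int(\bu\otimes\bb):\nb\bv\,dx$ is bounded and antisymmetric on $\cV(\Om)$. By the Lax--Milgram theorem, \eqref{bvp} has exactly one weak solution.

We use freely the interior and boundary regularity theory for the Stokes system \cite[Chapter IV]{Ga}. We also need two classical facts; see \cite[Sections IV.2, V.3, V.5]{Ga}.

\begin{lemma}\label{stokes}
Let $\Om$ be an exterior domain in $\R^n$, $n\ge3$.
\begin{itemize}
\item[\textup{(i)}] Let $n'<q<n$. For each $F\in L^q(\Om;\R^{n\times n})$ there is a unique divergence-free $\bz=\cS F\in L^{q^*}(\Om)$ with zero trace and $\nb\bz\in L^q(\Om)$ such that
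\begin{equation}\label{Sweak}
\int_\Om\nb\bz:\nb\bvp\,dx=\int_\Om F:\nb\bvp\,dx\quad\text{for all }\bvp\in C^\infty_{c,\sigma}(\Om).
\end{equation}
It satisfies $\|\nb\bz\|_q\le C\|F\|_q$, and it belongs to $\cV(\Om)$ if $q=2$.
\item[\textup{(ii)}] If $\bz\in\cV(\Om)$ solves the Stokes system with zero force for large $|x|$, then $\bz=O(|x|^{2-n})$ and $\nb\bz=O(|x|^{1-n})$ as $|x|\to\infty$.
\end{itemize}
\end{lemma}

Let $\bz$ be smooth and divergence-free in $\R^n\setminus\{0\}$ and homogeneous of degree $-s$, where $s<n-1$. Then $\div(\bz\otimes x-x\otimes\bz)=(n-1-s)\bz$. For $\zeta\in C^\infty(\R^n)$ we define the truncation
\begin{equation}\label{trunc}
\bz^\zeta=\frac1{n-1-s}\div\big[\zeta\,(\bz\otimes x-x\otimes\bz)\big].
\end{equation}
It is divergence-free, being the divergence of an antisymmetric matrix. It equals $\bz$ on any open set where $\zeta=1$, and vanishes outside the support of $\zeta$.

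\subsection{Homogeneous axisymmetric fields}\label{Sec3-2}

Fix $\ga\in(0,n-2)$ and put $\bg=n-2-\ga>0$. Let $\Sp$ be the unit sphere and write $x=r\omega$ with $\omega\in\Sp$. A function on $\Sp$ is \emph{zonal} if it depends only on $\theta$. A prime denotes $\pd_\theta$, and $\be_\theta=\omega'$. We normalize the surface measure so that
\[
\int_\Sp f\,d\sigma=\int_0^\pi f\,w\,d\theta\quad\text{for zonal }f,\qquad w(\theta)=\sin^{n-2}\theta .
\]
On $\R^n$-valued functions, $\nb_\Sp$, $\De_\Sp$, and $\pd_\theta$ act on the Cartesian components.

Let $\cH$ be the space of real zonal functions in $H^3(\Sp)$ with mean zero. For $\phi\in\cH$ and $s\in\R$, set
\[
\bh_s[\phi]=-(\De_\Sp\phi)\,\omega+(n-1-s)\nb_\Sp\phi .
\]
The field $r^{-s}\bh_s[\phi]$ is axisymmetric and divergence-free in $\R^n\setminus\{0\}$. Here and in Section \ref{Sec4}, given $\phi,\chi\in\cH$, we write
\[
\bU=\bh_\ga[\phi],\qquad\bV=\bh_{\bg}[\chi].
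\]
Since $-\De(r^{-\ga}\bU)=r^{-\ga-2}(-\De_\Sp+\ga\bg)\bU$, the viscous term leads to the form
\[
\fa(\phi,\chi)=\int_\Sp\big(\nb_\Sp\bU:\nb_\Sp\bV+\ga\bg\,\bU\cdot\bV\big)\,d\sigma .
\]

\begin{lemma}\label{inner}
Let $Y_l$, $l\ge1$, be the $L^2$-normalized zonal spherical harmonics, and let $\nu_l=l(l+n-2)$. Then
\begin{equation}\label{symbol}
\fa(Y_l,Y_m)=\nu_l\,(\nu_{l-1}+\ga\bg)(\nu_{l+1}+\ga\bg)\,\delta_{lm}.
\end{equation}
Hence $\fa$ is an inner product on $\cH$, and its norm is equivalent to the $H^3$-norm.
\end{lemma}

\begin{proof}
Put $k=l+n-2$, and let
\[
\bY_l^-=lY_l\,\omega+\nb_\Sp Y_l,\qquad\bY_l^+=-kY_l\,\omega+\nb_\Sp Y_l .
\]
These are the restrictions to $\Sp$ of the gradients of the harmonic functions $r^lY_l$ and $r^{-k}Y_l$. Thus $-\De_\Sp\bY_l^\pm=\nu_{l\pm1}\bY^\pm_l$. All these fields are mutually orthogonal in $L^2$, with $\|\bY_l^-\|_2^2=l(l+k)$ and $\|\bY_l^+\|_2^2=k(l+k)$. Moreover,
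\[
\bh_s[Y_l]=\frac{k(k+1-s)}{l+k}\,\bY_l^--\frac{l(l-1+s)}{l+k}\,\bY_l^+ .
\]
Because $\ga+\bg=n-2$, we have
\[
(k+1-\ga)(k+1-\bg)=\nu_{l+1}+\ga\bg,\qquad(l-1+\ga)(l-1+\bg)=\nu_{l-1}+\ga\bg .
\]
So $\fa(Y_l,Y_m)=0$ for $l\ne m$, and
\[
\fa(Y_l,Y_l)=(\nu_{l-1}+\ga\bg)(\nu_{l+1}+\ga\bg)\,\frac{k^2l+l^2k}{l+k}.
\]
This is \eqref{symbol}. These numbers are positive and comparable to $l^6$.
\end{proof}

For $G\in C_c^\infty((0,\pi))$, define the drift
\[
\bb_G=\frac1{r\,w}\big(G'\omega-(n-2)G\,\be_\theta\big).
\]
It is smooth and divergence-free in $\R^n\setminus\{0\}$, axisymmetric, and homogeneous of degree $-1$. We have
\[
(\bb_G\cdot\nb)(r^{-\ga}\bU)=r^{-\ga-2}\bZ,\qquad\bZ=-w^{-1}\big(\ga G'\bU+(n-2)G\,\bU'\big).
\]
After an integration by parts, the corresponding form is
\begin{equation}\label{cG}
\fc_G(\phi,\chi):=\int_\Sp\bZ\cdot\bV\,d\sigma=\int_0^\pi G\,\big(\ga\,\bU\cdot\bV'-\bg\,\bU'\cdot\bV\big)\,d\theta .
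\end{equation}

\begin{lemma}\label{reduction}
Suppose that $\phi\in\cH\setminus\{0\}$ and
\begin{equation}\label{sphere}
\fa(\phi,\chi)+\fc_G(\phi,\chi)=0\quad\text{for all }\chi\in\cH .
\end{equation}
Then $\bu=r^{-\ga}\bh_\ga[\phi]$ is nonzero and smooth in $\R^n\setminus\{0\}$. It satisfies \eqref{hom} on $\R^n$ with $\bb=\bb_G$ and a pressure that is smooth in $\R^n\setminus\{0\}$ and homogeneous of degree $-\ga-1$.
\end{lemma}

\begin{proof}
The field $\bu$ is nonzero because $\De_\Sp\phi\not\equiv0$. If $\phi\in H^m(\Sp)$ with $m\ge3$, then $\bZ\in H^{m-3}$, so $\fc_G(\phi,\cdot)$ is represented by an element of $H^{m-5}$. By \eqref{symbol} and \eqref{sphere}, $\phi\in H^{m+1}$. Hence $\phi$ is smooth.

A smooth axisymmetric tangent field on $\Sp$ has the form $f(\theta)\be_\theta$ and is the gradient of a smooth zonal function. Therefore
\[
-\De\bu+(\bb_G\cdot\nb)\bu=r^{-\ga-2}(F\omega+\nb_\Sp Q)
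\]
with $F$ and $Q$ smooth and zonal. Since $n-1-\bg=\ga+1$, equation \eqref{sphere} says that
\[
\int_\Sp\big(F+(\ga+1)Q\big)\De_\Sp\chi\,d\sigma=0\quad\text{for all }\chi\in\cH .
\]
Thus $F+(\ga+1)Q$ is constant, and we make it zero by adding a constant to $Q$. Then \eqref{hom} holds in $\R^n\setminus\{0\}$ with $p=-r^{-\ga-1}Q$. Each of $\bb$, $\bu$, $\nb\bu$, $\bu\otimes\bb$, and $p$ is homogeneous of degree greater than $1-n$. So the boundary terms on $\pd B_\varepsilon$ vanish as $\varepsilon\to0$, and \eqref{hom} holds on $\R^n$.
\end{proof}

\section{Proof of Theorem \ref{th1}}\label{Sec4}

We keep the notation of Subsection \ref{Sec3-2} and assume $\ga\ne\bg$. Fix the interval $J$, and define
\[
\cH_0=\{\phi\in\cH:\ \De_\Sp\phi=0\text{ for }\theta\in J\},\qquad\ell(\phi)=\frac1{|J|}\int_Jw\phi'\,d\theta .
\]
Since $\De_\Sp\phi=w^{-1}(w\phi')'$, every $\phi\in\cH_0$ satisfies $w\phi'=\ell(\phi)$ on $J$. The functional $\ell$ does not vanish identically on $\cH_0$, because a primitive of $1/w$ on $J$ extends to a smooth zonal function.

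If $G$ is supported in $\overline J$, then \eqref{cG} gives
\begin{equation}\label{lower}
|\fc_G(\phi,\chi)|\le C\|G\|_\infty\big(\|\phi\|_{H^2}\|\chi\|_{H^3}+\|\phi\|_{H^3}\|\chi\|_{H^2}\big).
\end{equation}
In particular, $\fc_G$ is a compact form: if $\phi_j\wto\phi$ and $\chi_j\wto\chi$ in $\cH$, then $\fc_G(\phi_j,\chi_j)\to\fc_G(\phi,\chi)$, and consequently $\fc_G(\phi_j,\cdot)\to\fc_G(\phi,\cdot)$ in the norm of $\cH^*$.

The following lemma is the only place where $\ga\neq(n-2)/2$ is used.

\begin{lemma}\label{rankone}
There is $G_0\in C_c^\infty(J)$ such that the compact form
\[
\fd(\phi,\chi)=\fc_{G_0}(\phi,\chi)-\ell(\phi)\ell(\chi)
\]
vanishes on $\cH_0\times\cH_0$.
\end{lemma}

\begin{proof}
If $\phi,\chi\in\cH_0$, then on $J$ we have $\bU=(1+\bg)\ell(\phi)w^{-1}\be_\theta$ and $\bV=(1+\ga)\ell(\chi)w^{-1}\be_\theta$. So, for $G\in C_c^\infty(J)$,
\[
\fc_G(\phi,\chi)=\tfrac12(\ga-\bg)(1+\ga)(1+\bg)\,\ell(\phi)\ell(\chi)\int_JG\,(w^{-2})'\,d\theta .
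\]
Since $\ga\ne\bg$ and $w$ is not constant on $J$, we can choose $G$ so that the coefficient of $\ell(\phi)\ell(\chi)$ is $1$.
\end{proof}

Next fix a smooth function $\beta(\theta)$ that is positive on $J$ and zero elsewhere, and set
\[
\fe(\phi,\chi)=\frac{\ga\bg}2\int_J\frac{\beta^2}w\,\De_\Sp\phi\,\De_\Sp\chi\,d\theta .
\]
This form is symmetric and nonnegative, and its null space is $\cH_0$. It is generated by oscillating drifts in the following sense.

\begin{lemma}\label{osc}
Let $\mu>0$ and $G_j=\sqrt\mu\,\beta(\theta)\sin(j\theta)$ for $j\ge1$. Suppose that, along a sequence $j\to\infty$,
\begin{equation}\label{osc-eq}
\fa(\phi_j,\cdot)+\fc_{G_j}(\phi_j,\cdot)=F_j,
\end{equation}
where $\phi_j\wto\phi$ in $\cH$ and $F_j\to F$ in the norm of $\cH^*$. Then $\fa(\phi,\cdot)+\mu\,\fe(\phi,\cdot)=F$.
\end{lemma}

\begin{proof}
It suffices to show that $\fc_{G_j}(\phi_j,\chi)\to\mu\,\fe(\phi,\chi)$ for smooth $\chi\in\cH$. Let $\bU_j=\bh_\ga[\phi_j]$, and denote the radial components of $\bU_j$, $\bU$, $\bV$ by
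\[
U_j=-\De_\Sp\phi_j,\qquad U=-\De_\Sp\phi,\qquad V=-\De_\Sp\chi .
\]
The embedding $H^3(J)\subset C^2(\overline J)$ is compact. So $\bU_j$ and $\bU_j'-U_j'\omega$, which involve at most two derivatives of $\phi_j$, converge uniformly on $J$. Since $G_j\wto0$ in $L^2(J)$, formula \eqref{cG} gives
\begin{equation}\label{osc1}
\fc_{G_j}(\phi_j,\chi)=-\bg\,I_j+o(1),\qquad I_j=\int_JG_j\,U_j'\,V\,d\theta .
\end{equation}

To find the limit of $I_j$, let $\chi_j$ be the function $-j^{-3}\sqrt\mu\,w^{-1}\beta V\cos(j\theta)$ minus its mean. Then $\chi_j\wto0$ in $\cH$, so $F_j(\chi_j)\to0$. The field $\bV_j=\bh_{\bg}[\chi_j]$ vanishes for $\theta\notin J$, and
\[
\bV_j=O(1/j),\qquad\bV_j'=w^{-1}G_jV\omega+O(1/j)
\]
uniformly. By axisymmetry, the derivatives of $\bV_j$ in tangent directions orthogonal to $\be_\theta$ are bounded by $C|\bV_j|$. Hence
\[
\fa(\phi_j,\chi_j)=\int_J\bU_j'\cdot\bV_j'\,w\,d\theta+o(1)=I_j+o(1),
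\]
while
\[
\fc_{G_j}(\phi_j,\chi_j)=\ga\int_J\frac{G_j^2}w\,U_jV\,d\theta+o(1)\longrightarrow\frac{\ga\mu}2\int_J\frac{\beta^2}w\,UV\,d\theta .
\]
By \eqref{osc-eq}, the sum of these two quantities tends to zero. Therefore $-\bg I_j\to\mu\,\fe(\phi,\chi)$, and \eqref{osc1} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th1}]
We use the norm $\|\phi\|=\fa(\phi,\phi)^{1/2}$ on $\cH$. Let $\psi_0\in\cH_0$ satisfy $\fa(\psi_0,\chi)=\ell(\chi)$ for all $\chi\in\cH_0$. Then $\ell(\psi_0)=\|\psi_0\|^2>0$. Put $t_0=2/\ell(\psi_0)$.

\medskip
\emph{Step 1. Choice of $\mu$.} We claim that for all large $\mu$,
\begin{equation}\label{coercive}
(\fa-t\fd+\mu\fe)(\phi,\phi)\ge\tfrac12\|\phi\|^2\quad\text{for all }\phi\in\cH,\ t\in[0,t_0].
\end{equation}
Otherwise \eqref{coercive} fails for some $\mu_i\to\infty$, $t_i\in[0,t_0]$, and $\phi_i\wto\phi$ with $\|\phi_i\|=1$. Then $\fe(\phi_i,\phi_i)\to0$, so $\phi\in\cH_0$. Hence $\fd(\phi_i,\phi_i)\to\fd(\phi,\phi)=0$. The left side of \eqref{coercive} is then at least $1-o(1)$, a contradiction.

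By the Lax--Milgram theorem, for large $\mu$ there is a unique $\psi_\mu\in\cH$ with
\[
(\fa-t_0\fd+\mu\fe)(\psi_\mu,\cdot)=\ell .
\]
Both $\|\psi_\mu\|$ and $\mu\,\fe(\psi_\mu,\psi_\mu)$ are bounded as $\mu\to\infty$, so every weak limit point $\psi$ lies in $\cH_0$. Testing with $\chi\in\cH_0$ and using Lemma \ref{rankone}, we get $\fa(\psi,\chi)=\ell(\chi)$. Thus $\psi_\mu\wto\psi_0$ and $t_0\ell(\psi_\mu)\to2$. We now fix $\mu$ so that \eqref{coercive} holds and
\begin{equation}\label{cross}
t_0\,\ell(\psi_\mu)>1 .
\end{equation}

\emph{Step 2. An estimate uniform in $j$.} Let $G_j$ be as in Lemma \ref{osc}. We claim that there is $C$ such that, for all large $j$, all $t\in[0,t_0]$, and all $s\in\R$,
\begin{equation}\label{apriori}
(\fa+\fc_{G_j}-t\fd)(\phi,\cdot)=s\ell\quad\Longrightarrow\quad\|\phi\|\le C|s| .
\end{equation}
If not, there are solutions along a sequence $j\to\infty$ with $\|\phi_j\|=1$, $\phi_j\wto\phi$, $s_j\to0$, and $t_j\to t$. Since $\fd$ is compact, Lemma \ref{osc} applies with $F_j=s_j\ell+t_j\fd(\phi_j,\cdot)$. It gives $(\fa-t\fd+\mu\fe)(\phi,\cdot)=0$, so $\phi=0$ by \eqref{coercive}. Thus $\phi_j\to0$ in $H^2$. Since $\|G_j\|_\infty$ is bounded, \eqref{lower} yields the contradiction
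\[
1=\fa(\phi_j,\phi_j)=F_j(\phi_j)-\fc_{G_j}(\phi_j,\phi_j)\longrightarrow0 .
\]

\emph{Step 3. Choice of $j$ and $t$.} By \eqref{apriori} and the Fredholm alternative, for large $j$ and $t\in[0,t_0]$ there is a unique $\phi_{t,j}\in\cH$ with
\begin{equation}\label{aux}
(\fa+\fc_{G_j}-t\fd)(\phi_{t,j},\cdot)=\ell .
\end{equation}
It is nonzero, bounded uniformly in $t$ and $j$, and continuous in $t$. Lemma \ref{osc} shows that $\phi_{t_0,j}\wto\psi_\mu$. By \eqref{cross}, we can fix $j$ with $t_0\ell(\phi_{t_0,j})>1$. The continuous function $t\mapsto t\,\ell(\phi_{t,j})$ vanishes at $0$, so it equals $1$ at some $t\in(0,t_0)$.

For this $t$, put $\phi=\phi_{t,j}$ and $G=G_j-tG_0$. By \eqref{aux} and the definition of $\fd$,
\[
\fa(\phi,\chi)+\fc_G(\phi,\chi)=\big(1-t\,\ell(\phi)\big)\ell(\chi)=0\quad\text{for all }\chi\in\cH .
\]
The theorem now follows from Lemma \ref{reduction}.
\end{proof}

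\section{Proofs of Theorems \ref{th2}, \ref{th3}, and \ref{th4}}\label{Sec5}

All the counterexamples in this section come from one construction. Take $\bb,\bu,p$ from Theorem \ref{th1}, and let $\zeta$ be a smooth cutoff function of one of two kinds:
\begin{itemize}
\item[(a)] $0\in\Om$, $\zeta\in C_c^\infty(\Om)$, and $\zeta=1$ near $0$;
\item[(b)] $\Om$ is exterior, $\zeta=0$ on a ball $B_R$ containing $\R^n\setminus\Om$, and $\zeta=1$ near infinity.
\end{itemize}
With the notation \eqref{trunc}, define
\[
\ff=-\De\bu^\zeta+\div(\bu^\zeta\otimes\bb^\zeta)+\nb(\zeta p).
\]
In both cases $\ff\in C_c^\infty(\Om;\R^n)$, and $\bu^\zeta$ is a solution of \eqref{bvp} with drift $\bb^\zeta$. Let $\bz\in\cV(\Om)$ be the weak solution of the same problem. The gradient $\nb\bu$ is nonzero and homogeneous of degree $-\ga-1$, so there are two possibilities.
\begin{itemize}
\item[(A)] In case (a) with $\ga<(n-2)/2$, or case (b) with $\ga>(n-2)/2$, we have $\bu^\zeta\in\cV(\Om)$. Hence $\bz=\bu^\zeta$.
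\item[(B)] In the other two cases, $\nb\bu^\zeta\notin L^2(\Om)$. Hence $\bv=\bu^\zeta-\bz$ is a nonzero solution with drift $\bb^\zeta$ and zero force.
\end{itemize}

\begin{proof}[Proof of Theorem \ref{th2}]
We use a cutoff of kind (a). If $q>2$, choose $\ga<(n-2)/2$ so close to $(n-2)/2$ that $(\ga+1)q\ge n$. Any $q$-weak solution is a weak solution and so equals $\bu^\zeta$, by (A). But $\nb\bu^\zeta\notin L^q(\Om)$.

If $q<2$, choose $\ga>(n-2)/2$ so close to $(n-2)/2$ that $(\ga+1)q<n$. Then the solution $\bv$ in (B) lies in $W^{1,q}_0(\Om)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th3}]
We use a cutoff of kind (b). The drift $\bb^\zeta$ has the required bounds, and Part (ii) follows from (A).

For Part (i), take $\bv$ from (B). The field $\bz$ is smooth on $\overline\Om$. For large $R$, the fields $R^{(n-2)/2}\bz(Rx)$ are bounded in $W^{1,2}(B_4\setminus\overline{B_1})$. They solve the system there with zero force and the fixed smooth drift $\bb$. By interior estimates, they are bounded in $C^1$ on $\{2\le|x|\le3\}$. Thus $|\nb^m\bz|\le C(1+|x|)^{-(n-2)/2-m}$ for $m=0,1$, and the bounds for $\bv$ follow.
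\end{proof}

\begin{proof}[Proof of Theorem \ref{th4}]
We begin with Part (ii). If $n\ge5$, apply Theorem \ref{th3} (i) with $\ga=1$. If $n=3$, translate so that $0\in\Om$, and take $\ga=3/4$ and a cutoff of kind (a). Then $\bb^\zeta$ and $\bu^\zeta$ have compact support and belong to $X^{3,\infty}(\Om)$. By Lemma \ref{stokes} (ii), $\bz$ belongs to this space too. So does the solution $\bv$ in (B).

For Part (i) we adapt the perturbation argument of Meyers \cite{Me}; compare \cite[Theorem 1.5]{CT} for bounded domains. Let $n=4$ and $4/3<q_0<q_1<4$. We first note that the uniqueness in Lemma \ref{stokes} (i) extends to the class
\begin{equation}\label{sumclass}
\bz\in L^{q_0^*}+L^{q_1^*},\qquad\nb\bz\in L^{q_0}+L^{q_1}.
\end{equation}
Indeed, if such a $\bz$ solves \eqref{Sweak} with $F=0$, then $\bz$ and $\nb\bz$ are bounded, by local regularity. Hence $\bz\in L^{q_1^*}$ and $\nb\bz\in L^{q_1}$, so $\bz=0$. In particular, $\cS$ is well defined on $L^{q_0}+L^{q_1}$.

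By \eqref{bilinear}, the operator $KF=\nb\cS(\cS F\otimes\bb)$ is bounded on $L^q$ for $4/3<q<4$. It is skew-adjoint on $L^2$, since
\[
\int_\Om KF:\tilde F\,dx=\int_\Om(\cS F\otimes\bb):\nb\cS\tilde F\,dx .
\]
Hence $K_\varepsilon=(1-\varepsilon)I+\varepsilon K$ satisfies
\[
\|K_\varepsilon\|^2_{L^2\to L^2}\le(1-\varepsilon)^2+\varepsilon^2\|K\|_{L^2\to L^2}^2<1
\]
for a small $\varepsilon>0$. By the Riesz--Thorin theorem, we can choose $q_0<2<q_1$ so that $K_\varepsilon$ has norm less than $1$ on $L^{q_0}$ and on $L^{q_1}$, and therefore on their sum.

Let $\bv\in X^{4,\infty}(\Om)$ solve \eqref{bvp} with $\ff=0$, and put $F=\nb\bv$. Then $\bv$ is in the class \eqref{sumclass}. By uniqueness, $\bv=\cS F$ and $\bv=\cS(\bv\otimes\bb)$. So $F=KF=K_\varepsilon F$. It follows that $F=0$ and $\bv=0$.
\end{proof}

\section{Constraints generated by oscillating drifts}\label{Sec6}

In the last two sections, $D=B_1$ and $\cV=\cV(\R^n)$, with inner product $(\bU,\bW)=\int\nb\bU:\nb\bW\,dy$ and norm $\|\cdot\|$. For $\bB\in C^\infty_{c,\sigma}(D)$, define $K_\bB:\cV\to\cV$ by
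\[
(K_\bB\bU,\bW)=\int(\bB\cdot\nb)\bU\cdot\bW\,dy=-\int(\bU\otimes\bB):\nb\bW\,dy .
\]
This operator is compact and skew-adjoint, and $K_\bB\bU$ depends only on $\bU|_D$. The operator $T_\bB=(I+K_\bB)^{-1}$ has norm at most $1$. Let $\cT$ be the closure of $\{T_\bB\}$ in the weak operator topology. Since $\cV$ is separable, each element of $\cT$ is the limit of a sequence $T_{\bB_j}$. We shall show that $\cT$ contains certain orthogonal projections.

\subsection{Repeated oscillations}

By a \emph{viscosity} we mean a bounded measurable field $\A(y)$ of symmetric linear maps on $\R^{n\times n}$, with $\A\ge I$ everywhere and $\A=I$ outside $D$. It defines an operator $\cA$ on $\cV$ by $(\cA\bU,\bW)=\int\A\nb\bU:\nb\bW\,dy$. We call $\A$ \emph{attainable} if $\cA^{-1}\in\cT$. The identity is attainable. Moreover, the following hold.
\begin{itemize}
\item[(P1)] A uniformly bounded a.e.\ limit of attainable viscosities is attainable. Indeed, the operators converge strongly, and so do their inverses.
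\item[(P2)] If $\A$ is attainable and $\bB\in C^\infty_{c,\sigma}(D)$, then $(\cA+K_\bB)^{-1}\in\cT$. Indeed, let $T_{\bB_j}\to\cA^{-1}$ weakly and $\bU_j=T_{\bB_j+\bB}\bF$. Then $\bU_j=T_{\bB_j}(\bF-K_\bB\bU_j)$. Since $K_\bB$ is compact, every weak limit point $\bU$ satisfies $\bU=\cA^{-1}(\bF-K_\bB\bU)$.
\end{itemize}

For a unit vector $\bk$, let $P_\bk$ be the orthogonal projection onto $\bk^\perp$. For $\eta\in\R^n$, let $\Lambda\eta=\Lambda(\A,\bk)\eta$ be the unique $\bz\in\bk^\perp$ such that
\begin{equation}\label{cell}
\A(\bz\otimes\bk):(\bZ\otimes\bk)=\eta\cdot\bZ\quad\text{for all }\bZ\in\bk^\perp .
\end{equation}
The matrix $\Lambda$ is symmetric and depends continuously on $(\A,\bk)$. With $|\A|$ the operator norm, it satisfies
\begin{equation}\label{Lambda}
|\A|^{-1}P_\bk\le\Lambda\le P_\bk .
\end{equation}
A \emph{shear pair} is a bounded measurable map $(\ba,\bk):D\to\R^n\times\Sp$ with $\ba\cdot\bk=0$. Given a viscosity and a shear pair, we define a new viscosity $\A^{\ba,\bk}$ by
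\[
\A^{\ba,\bk}N:\tilde N=\A N:\tilde N+\Lambda(\A,\bk)N\ba\cdot\tilde N\ba\qquad\text{in }D .
\]

\begin{lemma}\label{laminate}
If $\A$ is attainable and $(\ba,\bk)$ is a shear pair, then $\A^{\ba,\bk}$ is attainable.
\end{lemma}

\begin{proof}
We first treat the pair $(\zeta\ba,\bk)$, where $\ba\perp\bk$ are constant and $\zeta\in C_c^\infty(D)$. Put
\[
s_j(y)=\sqrt2\sin(j\bk\cdot y),\qquad\bB_j=\div\big[\zeta s_j(\ba\otimes\bk-\bk\otimes\ba)\big]\in C^\infty_{c,\sigma}(D).
\]
Given $\bF\in\cV$, let $\bU_j=(\cA+K_{\bB_j})^{-1}\bF$. Then $\|\bU_j\|\le\|\bF\|$. Integrating by parts, we have for all $\bW\in\cV$
\begin{equation}\label{lam-eq}
\int\A\nb\bU_j:\nb\bW\,dy+\int\zeta s_j\big(\pd_\bk\bU_j\cdot\pd_\ba\bW-\pd_\ba\bU_j\cdot\pd_\bk\bW\big)\,dy=(\bF,\bW).
\end{equation}
Along a subsequence, $\bU_j\wto\bU$ in $\cV$, $\bU_j\to\bU$ in $L^2(D)$, and $s_j\pd_\bk\bU_j\wto\bz$ in $L^2(D)$. If $\be\perp\bk$, then $\pd_\be$ commutes with multiplication by $s_j$. Since $s_j\wto0$ and $s_j^2\wto1$, we obtain
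\begin{equation}\label{tangent}
s_j\pd_\be\bU_j\wto0,\qquad s_j^2\pd_\be\bU_j\wto\pd_\be\bU\qquad\text{in }L^2(D).
\end{equation}
Thus $s_j\nb\bU_j\wto\bz\otimes\bk$. Taking the trace gives $\bz\cdot\bk=0$.

For $\bZ\in C_c^\infty(D;\bk^\perp)$, consider the divergence-free test fields
\[
\bW_j=-j^{-2}\div\big[s_j(\bZ\otimes\bk-\bk\otimes\bZ)\big].
\]
They satisfy $\nb\bW_j=s_j\bZ\otimes\bk+O(1/j)$. So $\bW_j\wto0$ in $\cV$ and $\pd_\ba\bW_j=O(1/j)$. Inserting them in \eqref{lam-eq} and using \eqref{tangent}, we find
\[
\int\A(\bz\otimes\bk):(\bZ\otimes\bk)\,dy=\int\zeta\,\pd_\ba\bU\cdot\bZ\,dy .
\]
By \eqref{cell}, this means $\bz=\zeta\Lambda\pd_\ba\bU$. Now let $j\to\infty$ in \eqref{lam-eq} with $\bW$ fixed:
\[
\int\A\nb\bU:\nb\bW\,dy+\int\zeta^2\Lambda\pd_\ba\bU\cdot\pd_\ba\bW\,dy=(\bF,\bW).
\]
This equation determines $\bU$, so the whole sequence converges weakly. By (P2) and the closedness of $\cT$, the viscosity $\A^{\zeta\ba,\bk}$ is attainable.

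By (P1), we may replace $\zeta$ by the indicator function of any measurable subset of $D$. Applying this successively on disjoint sets proves the lemma for shear pairs with finitely many values. Every shear pair is a bounded a.e.\ limit of these, so (P1) finishes the proof.
\end{proof}

\begin{proposition}\label{projection}
Given a countable family of shear pairs, let $\cK$ be the space of all $\bU\in\cV$ such that $P_\bk(\nb\bU)\ba=0$ a.e.\ in $D$ for each pair $(\ba,\bk)$ of the family. Then the orthogonal projection onto $\cK$ belongs to $\cT$.
\end{proposition}

\begin{proof}
List the pairs as $(\ba_m,\bk_m)$, $m\ge1$, with each occurring infinitely often. Define $\A_0=I$ and $\A_m=(\A_{m-1})^{c_m\ba_m,\bk_m}$, where $c_m^2=\|\A_{m-1}\|_\infty$. By Lemma \ref{laminate}, $\cA_m^{-1}\in\cT$. For $\bF\in\cV$ and $\bU_m=\cA_m^{-1}\bF$, the lower bound in \eqref{Lambda} gives
\[
\|\bU_m\|^2+\sum_{i=1}^m\int_D|P_{\bk_i}(\nb\bU_m)\ba_i|^2\,dy\le(\cA_m\bU_m,\bU_m)\le\|\bF\|^2 .
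\]
As each pair is repeated infinitely often, every weak limit point $\bU$ of $\bU_m$ lies in $\cK$. If $\bW\in\cK$, the upper bound in \eqref{Lambda} shows that $\cA_m\bW=\bW$. Hence $(\bU_m,\bW)=(\bF,\bW)$. So $\bU$ is the projection of $\bF$ onto $\cK$.
\end{proof}

\subsection{A rigid compactly supported field}

For $0<\rho<1$, let
\[
\bu_*=c_\rho\div\big[(\rho^2-|y|^2)_+^2\,(\be_n\otimes y-y\otimes\be_n)\big],
\]
with $c_\rho>0$ chosen so that $\|\bu_*\|=1$. This field is Lipschitz continuous, divergence-free, and supported in $\overline{B_\rho}$, and its integral is zero. By scaling, $\|\bu_*\|_2=c(n)\rho$. In $B_\rho$ it is the polynomial
\begin{equation}\label{ustar}
\bu_*=c_\rho(\rho^2-|y|^2)\Big[\big((n-1)\rho^2-(n+3)|y|^2\big)\be_n+4y_ny\Big].
\end{equation}
Let $\Pi_0$ be the orthogonal projection onto $\cV_0=\{\bU\in\cV:\nb\bU=0\text{ in }D\}$, and let $\Pi_*\bU=(\bU,\bu_*)\bu_*$. Note that $\bu_*\perp\cV_0$.

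\begin{proposition}\label{rigid}
The projection $\Pi_0+\Pi_*$ belongs to $\cT$.
\end{proposition}

\begin{proof}
By Proposition \ref{projection}, it suffices to find shear pairs for which $\cK=\cV_0\oplus\R\bu_*$.

\emph{Step 1. The shear pairs.} In $B_\rho$, put $M=\nb\bu_*$, $S=(M+M^T)/2$, and $\kappa=4c_\rho(\rho^2-|y|^2)y_n$. By \eqref{ustar}, $M\ba=\kappa\ba$ whenever $\ba$ is orthogonal to $y$ and $\be_n$. As $n\ge3$, the number $\kappa$ is an eigenvalue of the traceless matrix $M$. Hence
\begin{equation}\label{rank}
\operatorname{rank}M\ge2\quad\text{in }B_\rho\cap\{y_n\ne0\}.
\end{equation}
On the $y_n$-axis, $M=S=\kappa\operatorname{diag}(1,\dots,1,1-n)$. So the polynomial $\det M\det S$ is not identically zero, and $M$ and $S$ are invertible a.e.\ in $B_\rho$.

At such points, let $\xi_+$ and $\xi_-$ be the components of $\xi\in\R^n$ in the positive and negative spectral subspaces of $S$. Define
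\[
\ba_\xi=|S\xi_-\cdot\xi_-|^{1/2}\,\xi_++|S\xi_+\cdot\xi_+|^{1/2}\,\xi_- .
\]
This vector is bounded and measurable in $y$ and continuous in $\xi$. It lies in the cone $\mathcal C=\{\ba:M\ba\cdot\ba=0\}$, and it is a positive multiple of $\xi$ if $\xi\in\mathcal C\setminus\{0\}$. Put $\ba_\xi=0$ at all other points of $D$. Let $\bk_\xi=M\ba_\xi/|M\ba_\xi|$ where $\ba_\xi\ne0$, and $\bk_\xi=\be_n$ elsewhere.

Our family consists of the pairs $(\ba_\xi,\bk_\xi)$ with $\xi\in\mathbb Q^n$, and the pairs $(\mathbf 1_{D\setminus B_\rho}\be_i,\be_m)$ with $i\ne m$. By construction, $\cV_0\oplus\R\bu_*\subset\cK$.

\emph{Step 2. The pointwise constraint.} Let $\bU\in\cK$ and $N=\nb\bU$. In $D\setminus B_\rho$, the vector $N\be_i$ is parallel to $\be_m$ for every $m\ne i$. Since $n\ge3$, this gives $N=0$ there.

At almost every point of $B_\rho$, we have $N\ba_\xi\wedge M\ba_\xi=0$ for rational $\xi$, and hence for all $\xi$. So every nonzero vector of $\mathcal C$ is an eigenvector of $M^{-1}N$. Since $S$ is invertible and traceless, $\mathcal C\setminus\{0\}$ is a nonempty smooth hypersurface with normal $S\ba$. No open piece of it lies in a hyperplane: otherwise $S\ba$, and hence $\ba$, would have a fixed direction on a piece of dimension $n-1\ge2$. Thus $\mathcal C$ is not covered by finitely many proper subspaces. It follows that $M^{-1}N$ is a multiple of the identity, that is,
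\[
\nb\bU=c(y)\nb\bu_*\quad\text{a.e.\ in }B_\rho .
\]

\emph{Step 3. The factor is constant.} In each of the half balls $B_\rho\cap\{\pm y_n>0\}$, we have $c\in L^2_{\rm loc}$ and $dc\wedge du_{*i}=0$ in distributions for every $i$. By \eqref{rank}, near each point two of the forms $du_{*i}$ are linearly independent, so $dc=0$. Thus $\bU=c_\pm\bu_*+\mathbf d_\pm$ in the half balls, with constants $c_\pm$ and $\mathbf d_\pm$. The two traces agree on $B_\rho\cap\{y_n=0\}$, where $\bu_*$ is not constant. Hence $c_+=c_-$, and $\bU-c_+\bu_*\in\cV_0$.
\end{proof}

\section{Proof of Theorem \ref{th5}}\label{Sec7}

Fix $\ga\in(n/2-1,n/2)$. Let $L=y\cdot\nb+\ga$, and let $L^*=-y\cdot\nb+\ga-n$ be its formal adjoint in $L^2$. We seek $\la>0$, a drift $\bB$, and nonzero solutions of
\begin{align}
-\De\bU+\la L\bU+\PP(\bB\cdot\nb)\bU&=0,\label{profile}\\
-\De\bU^*+\la L^*\bU^*-\PP(\bB\cdot\nb)\bU^*&=0.\label{profile*}
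\end{align}
We first invert the operators without drift. For $\bW\in\cV$, define $R_\la\bW$ through its Fourier transform by
\begin{equation}\label{Rdef}
\widehat{R_\la\bW}(r\omega)=\int_r^\infty\Big(\frac r\tau\Big)^{\ga-n}\frac\tau\la\,e^{-(\tau^2-r^2)/(2\la)}\,\widehat\bW(\tau\omega)\,d\tau\qquad(r>0,\ \omega\in\Sp).
\end{equation}

\begin{lemma}\label{resolvent}
The operators $R_\la$, $\la>0$, are uniformly bounded on $\cV$. On the complexification of $\cV$, they extend holomorphically to $\operatorname{Re}\la>0$. For $\la>0$, the operator $R_\la$ and its adjoint $R_\la^*$ in $\cV$ satisfy
\begin{equation}\label{Req}
(-\De+\la L)R_\la\bW=-\De\bW,\qquad(-\De+\la L^*)R^*_\la\bW=-\De\bW .
\end{equation}
Suppose in addition that $\bfg=-\De\bW$ is smooth, and that $\bfg$ and all its derivatives are $O((1+|y|)^{-n-1})$. Then $|R_\la\bW(y)|\le C(1+|y|)^{-\ga}$, and $R_\la^*\bW\in W^{m,1}(\R^n)$ for all $m$.
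\end{lemma}

\begin{proof}
Formula \eqref{Rdef} preserves the divergence-free condition and, for real $\la$, real-valuedness. Up to a constant, $\|\bW\|$ is the norm of $r^{1+n/2}\widehat\bW(r\omega)$ in $L^2(\frac{dr}r\,d\omega)$. In this representation, $R_\la$ acts on each ray with the kernel
\[
k(r,\tau)=\Big(\frac r\tau\Big)^\delta\,\frac{\tau^2}\la\,e^{-(\tau^2-r^2)/(2\la)}\,\mathbf 1_{\{r<\tau\}},\qquad\delta=\ga+1-\frac n2>0 .
\]
We have $\int k\,\frac{d\tau}\tau\le1$. With $A=\tau^2/\la$, we also have
\[
\int k\,\frac{dr}r=\int_0^1s^{\delta-1}Ae^{-A(1-s^2)/2}\,ds\le C(\delta),
\]
as one sees by splitting the integral at $s=1/2$. Schur's test gives the uniform bound. For complex $\la$ it gives the same bound multiplied by $|\la|/\operatorname{Re}\la$, and holomorphy follows.

Transposing the kernel gives
\begin{equation}\label{R*def}
\widehat{R^*_\la\bW}(r\omega)=\int_0^r\Big(\frac\tau r\Big)^{\ga}\frac\tau\la\,e^{-(r^2-\tau^2)/(2\la)}\,\widehat\bW(\tau\omega)\,d\tau .
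\end{equation}
On the Fourier side, $L$ and $L^*$ become $-r\pd_r+\ga-n$ and $r\pd_r+\ga$. So \eqref{Req} follows by differentiation when $\widehat\bW\in C_c^\infty(\R^n\setminus\{0\})$. No term supported at the origin appears, because $\ga>0$. The general case follows by density.

For $\bfg$ as in the statement, substitute $s=r/\tau$ in \eqref{Rdef} and $s=\tau/r$ in \eqref{R*def}. With $H_s=e^{\frac{1-s^2}{2\la}\De}$, we obtain
\[
R_\la\bW(y)=\frac1\la\int_0^1s^{\ga-1}(H_s\bfg)(sy)\,ds,\qquad
R_\la^*\bW=\frac1\la\int_0^1s^{\ga-1}H_s\big[s^{-n}\bfg(\cdot/s)\big]\,ds .
\]
In the first integral, $|(H_s\bfg)(sy)|\le C(1+s|y|)^{-n-1}$, which gives the stated decay. In the second, the $W^{m,1}$-norm of $H_s[s^{-n}\bfg(\cdot/s)]$ is bounded uniformly in $s$. To see this, put the derivatives on the heat kernel if $s\le1/2$, and on $\bfg$ if $s>1/2$.
\end{proof}

Fix a bounded linear extension operator $E$ from the divergence-free fields in $W^{1,2}(D)$ to $\cV$; see \cite[Section III.3]{Ga}. Define
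\[
C_\la\bW=E\big((R_\la\bW-\bW)|_D\big),\qquad\cM_\la=I+(I-\Pi_0)C_\la .
\]
Then
\begin{equation}\label{inD}
R_\la\bW=\bW+C_\la\bW\quad\text{in }D,
\end{equation}
and \eqref{Req} can be written as
\begin{equation}\label{gain}
\De(R_\la\bW-\bW)=\la LR_\la\bW .
\end{equation}

\begin{lemma}\label{fredholm}
Each $C_\la$ is compact on $\cV$, and $\cM_\la$ is invertible for all $\la>0$ outside a discrete subset of $(0,\infty)$.
\end{lemma}

\begin{proof}
Identity \eqref{gain} persists for $\operatorname{Re}\la>0$. Together with interior estimates, it gives
\[
\|R_\la\bW-\bW\|_{W^{2,2}(D)}\le C\|\bW\|,
\]
with $C$ uniform for real $\la\in(0,1]$. So $C_\la$ is a holomorphic family of compact operators.

Suppose that $\la_i\downarrow0$ and $\|\bW_i\|\le1$. By \eqref{gain}, every weak limit point of $R_{\la_i}\bW_i-\bW_i$ is a harmonic element of $\cV$, hence zero. The $W^{2,2}$-bound then gives $C_{\la_i}\bW_i\to0$. Thus $\|C_\la\|\to0$ as $\la\downarrow0$, and $\cM_\la$ is invertible for small $\la$. The analytic Fredholm theorem \cite[Theorem VI.14]{RS} completes the proof.
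\end{proof}

\begin{proposition}\label{eigen}
There exist $\la>0$ and $\bB\in C^\infty_{c,\sigma}(D)$ such that $I+K_\bB R_\la$ is not injective on $\cV$.
\end{proposition}

\begin{proof}
The number
\[
\la_*=\frac1{(n/2-\ga)\|\bu_*\|_2^2}
\]
is a positive multiple of $\rho^{-2}$, while $\cM_\la$ does not depend on $\rho$. By Lemma \ref{fredholm}, we can choose $\rho$ and $0<\la_-<\la_*<\la_+$ so that $\cM_\la$ is invertible for all $\la\in[\la_-,\la_+]$. By Proposition \ref{rigid}, there are drifts $\bB_j$ with $T_{\bB_j}\to\Pi_0+\Pi_*$ weakly. Set
\[
\cM_{\la,j}=I+(I-T_{\bB_j}+\Pi_*)C_\la .
\]
If $\la_j\to\la$ in $[\la_-,\la_+]$ and $\bW_j\wto\bW$, then $C_{\la_j}\bW_j\to C_\la\bW$ in norm. Consequently,
\begin{equation}\label{Mconv}
\cM_{\la_j,j}\bW_j\wto\cM_\la\bW .
\end{equation}

\emph{Step 1. Uniform invertibility.} We claim that $\|\bW\|\le C\|\cM_{\la,j}\bW\|$ for all large $j$ and all $\la\in[\la_-,\la_+]$. Otherwise, along a subsequence, there are $\la_j\to\la$ and $\bW_j\wto\bW$ with $\|\bW_j\|=1$ and $\cM_{\la_j,j}\bW_j\to0$. By \eqref{Mconv}, $\bW=0$. But then
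\[
1=\|\bW_j\|\le\|\cM_{\la_j,j}\bW_j\|+3\|C_{\la_j}\bW_j\|\longrightarrow0 .
\]
This proves the claim, and $\cM_{\la,j}$ is invertible by the Fredholm alternative. Put
\[
\bW_{\la,j}=\cM_{\la,j}^{-1}\bu_*,\qquad h_j(\la)=(C_\la\bW_{\la,j},\bu_*).
\]
Each $h_j$ is continuous. For fixed $\la$, \eqref{Mconv} shows that $\bW_{\la,j}\wto\bW_\la:=\cM_\la^{-1}\bu_*$. Hence $h_j(\la)\to h(\la):=(C_\la\bW_\la,\bu_*)$.

\emph{Step 2. Computation of $h$.} Let $\bU=R_\la\bW_\la$. By \eqref{inD} and the definition of $\cM_\la$, we have $\bU=\bu_*+\Pi_0C_\la\bW_\la$ in $D$. So $\bU-\bu_*$ is constant in $D$. Recall that $\bu_*$ is supported in $D$ and has integral zero. Using \eqref{gain}, we get
\[
h(\la)=\int_D\nb(\bU-\bW_\la):\nb\bu_*\,dy=-\la\int_DL\bu_*\cdot\bu_*\,dy=\la\Big(\frac n2-\ga\Big)\|\bu_*\|_2^2=\frac\la{\la_*}.
\]

\emph{Step 3. Choice of $j$ and $\la$.} For large $j$ we have $h_j(\la_-)<1<h_j(\la_+)$. Fix such a $j$ and choose $\la$ with $h_j(\la)=1$. Put $\bB=\bB_j$ and $\bW=\bW_{\la,j}\ne0$. Then $\Pi_*C_\la\bW=\bu_*=\cM_{\la,j}\bW$, which means
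\[
\bW+(I-T_\bB)C_\la\bW=0 .
\]
Applying $I+K_\bB$ gives $\bW+K_\bB(\bW+C_\la\bW)=0$. By \eqref{inD}, this is $\bW+K_\bB R_\la\bW=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th5}]
Take $\la$ and $\bB$ from Proposition \ref{eigen}, and let $\bW\ne0$ be in the kernel of $I+K_\bB R_\la$. The field $\bU=R_\la\bW$ is nonzero, since $\bW=-K_\bB\bU$. As $K_\bB R_\la$ is compact, the adjoint operator $I-R_\la^*K_\bB$ also has a nonzero element $\bU^*$ in its kernel. Thus
\[
\bU=-R_\la K_\bB\bU,\qquad\bU^*=R_\la^*K_\bB\bU^* .
\]
Since $-\De K_\bB\bZ=\PP(\bB\cdot\nb)\bZ$ for $\bZ\in\cV$, equations \eqref{profile} and \eqref{profile*} follow from \eqref{Req}.

If $\bU\in W^{m,2}_{\rm loc}$ with $m\ge1$, then \eqref{profile} gives $\De\bU\in W^{m-1,2}_{\rm loc}$. By induction $\bU$ is smooth, and so is $\bU^*$. The operator $\PP\div$ maps $C_c^\infty$ to smooth fields that are $O((1+|y|)^{-n-1})$ together with all their derivatives. Hence the last part of Lemma \ref{resolvent} applies. It gives $|\bU(y)|\le C(1+|y|)^{-\ga}$ and $\bU^*\in W^{m,1}(\R^n)$ for all $m$. By the Sobolev embedding theorem, $\bU^*\in W^{m,q}(\R^n)$ for all $m$ and all $q\in[1,\infty]$. Equation \eqref{profile*} then shows that $(y\cdot\nb)\bU^*\in L^2(\R^n)$.

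We may assume that $\la=1/2$. Indeed, with $s=(2\la)^{-1/2}$, it suffices to replace $\bB(y)$, $\bU(y)$, $\bU^*(y)$ by $s\bB(sy)$, $\bU(sy)$, $\bU^*(sy)$. Define $\bb$ by \eqref{ssdrift}. Then \eqref{profile} says that $(-t)^{-\ga/2}\bU(x/\sqrt{-t})$ solves \eqref{ivp}. This proves Part (i).

Similarly, \eqref{profile*} says that the divergence-free field
\[
\bvp(x,t)=(-t)^{(\ga-n)/2}\,\bU^*\Big(\frac x{\sqrt{-t}}\Big)
\]
solves the dual system $\pd_t\bvp+\De\bvp+\PP(\bb\cdot\nb)\bvp=0$. It belongs to $C^1([-1,0);L^2)\cap C([-1,0);W^{2,2})$, so it is an admissible test field for any finite energy solution $\bu$ of \eqref{ivp}. Hence $\int\bu\cdot\bvp\,dx$ does not depend on $t$. By H\"older's inequality,
\[
\Big|\int_{\R^n}\bu_0\cdot\bU^*\,dx\Big|\le\|\bu(\cdot,t)\|_q\|\bvp(\cdot,t)\|_{q'}=(-t)^{\frac12(\ga-\frac nq)}\|\bU^*\|_{q'}\|\bu(\cdot,t)\|_q .
\]
This proves \eqref{rate} for every $\bu_0$ that is not orthogonal to $\bU^*$ in $L^2$. Such data exist in $C^\infty_{c,\sigma}(\R^n)$, which is dense in $L^2_\sigma(\R^n)$. Part (ii) follows.
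\end{proof}

\end{document}
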